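\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\El}{\mathcal E_\lambda}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Observability from measurable sets]{A short proof of the observability inequalities from measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{observability inequality, heat equation, measurable set, spectral inequality}

\begin{abstract}
This paper gives short proofs of the interior and boundary observability inequalities of Apraiz, Escauriaza, Wang and Zhang for the heat equation, in which the observation is made on a space-time set of positive measure. Each is obtained by integrating one differential inequality for a weighted energy. No telescoping series, Carleman inequality or theorem on propagation of smallness is invoked. The spectral inequality for locally star-shaped domains is also reproved, without the Lipschitz hypothesis.
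\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

Fix a bounded domain $\Omega\subset\R^n$ and a time $T>0$. For $f\in L^2(\Omega)$, let $u(t)=e^{t\Delta}f$ be the solution of
\begin{equation}\label{heat}
\begin{cases}
\p_tu-\Delta u=0,&\text{in }\Omega\times(0,+\infty),\\
u=0,&\text{on }\p\Omega\times(0,+\infty),\\
u(0)=f,&\text{in }\Omega.
\end{cases}
\end{equation}
We study the observability inequalities
\begin{equation}\label{int}
\|u(T)\|_{L^2(\Omega)}\le e^B\int_{\D}|u(x,t)|\,dxdt
\end{equation}
and
\begin{equation}\label{bdy}
\|u(T)\|_{L^2(\Omega)}\le e^B\int_{\J}|\p_\nu u(x,t)|\,d\sigma dt,
\end{equation}
in which $\D\subset\Omega\times(0,T)$, $\J\subset\p\Omega\times(0,T)$ and $B$ must be independent of $f$.

Observability from open cylinders goes back to \cite{LR} and \cite{FI}. Measurable sets of times were treated in \cite{W,PW}, and measurable sets in space in \cite{AE}. Apraiz, Escauriaza, Wang and Zhang \cite{AEWZ} then proved \eqref{int} and \eqref{bdy} for general sets of positive measure. They derive H\"older interpolation inequalities from the propagation of smallness theorem of \cite{V}, apply them on a sequence of intervals accumulating at a density point, and add the results by the telescoping method of \cite{Mi,PW}. At the boundary they also need a parabolic Carleman inequality. The telescoping scheme was carried over to other analytic evolutions in \cite{EMZ,WZ1}. Lipschitz metrics are treated in \cite{BM}, and bounded space-time potentials in \cite{Z,WZ2}. In \cite{WZ2}, where $\Omega$ is $C^2$, a refined telescoping argument gives a constant that depends on $\D$ only through its measure. A version of \eqref{bdy} with an $L^2$ observation on a $W^{2,\infty}$ patch is deduced in \cite{CLL} from a boundary continuation theorem of Burq and Zuily.

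Our aim is to prove the theorems of \cite{AEWZ}, in their full generality, by a more direct argument.

We use the following notation. Functions are real-valued, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(\Omega)$. The Dirichlet eigenvalues of $-\Delta$ are $0<\lambda_1\le\lambda_2\le\cdots$, with orthonormal eigenfunctions $e_j$, and $\El f=\sum_{\lambda_j\le\lambda}(f,e_j)e_j$. We write $B_r(z)$ for an open ball, $B_r=B_r(0)$, $B_r'$ for the corresponding ball of $\R^{n-1}$, and $\triangle_r(q)=B_r(q)\cap\p\Omega$. The outer unit normal is $\nu$, bars denote Lebesgue or surface measure, and $\D_t=\{x:(x,t)\in\D\}$. As in \cite{AEWZ}, the hypothesis on $\Omega$ is the Lebeau--Robbiano spectral inequality:

\medskip
\emph{To every $R\in(0,1]$ there corresponds $N=N(\Omega,R)$ with
\begin{equation}\label{spec}
\|\El f\|\le Ne^{N\sqrt\lambda}\|\El f\|_{L^2(B_R(x_0))}
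\end{equation}
for all $f\in L^2(\Omega)$, all $\lambda>0$ and all $x_0$ such that $B_{4R}(x_0)\subset\Omega$.}
\medskip

The three results below are Theorems 1--3 of \cite{AEWZ}, except that the first has a more explicit constant and the third does not ask $\Omega$ to be Lipschitz.

\begin{theorem}\label{T1}
Let $\Omega$ be a bounded domain satisfying \eqref{spec}, $0<R\le1$ and $B_{4R}(x_0)\subset\Omega$. If $\D\subset B_R(x_0)\times(0,T)$ is measurable and $|\D|>0$, then \eqref{int} holds for all $f\in L^2(\Omega)$ with $B=B(\Omega,T,R,\D)$. More precisely, if $\delta>0$ and $E=\{t\in(0,T):|\D_t|\ge\delta\}$ has positive measure, one may take $B=N/|E|$ with $N=N(\Omega,R,\delta)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\Omega$ be a bounded Lipschitz domain satisfying \eqref{spec}, and let $\triangle_{4R}(q_0)$ be real-analytic, where $q_0\in\p\Omega$ and $0<R\le1$. If $\J\subset\triangle_R(q_0)\times(0,T)$ is measurable and $|\J|>0$, then \eqref{bdy} holds for all $f\in L^2(\Omega)$ with $B=B(\Omega,T,R,\J)$.
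\end{theorem}

\begin{theorem}\label{T3}
Every bounded, locally star-shaped domain satisfies \eqref{spec}.
\end{theorem}

\noindent The geometric terms are explained in Definitions \ref{D1} and \ref{D2}.

The main point is to work with the weighted energy $H(t)=\|e^{a\sqrt{-\Delta}}u(t)\|$, for a fixed $a$. Let $I$ be a suitable multiple of the observation. We show that
\begin{equation}\label{ode}
H(t)\le I\exp\Big(N\sqrt{-H'(t)/H(t)}\,\Big)
\end{equation}
on a set of times of positive measure. While $H>I$, the function $1/\log(H/I)$ is positive and increasing, and by \eqref{ode} its derivative is at least $N^{-2}$ on that set. One integration bounds $H(T)$. This replaces the interpolation inequalities, the sequence of intervals and the telescoping series. Moreover, \eqref{ode} needs information on only one small ball, where Lagrange's interpolation formula does the work of the theorem of \cite{V}. At the boundary we subtract a heat potential from the zero extension of $u$ and use Lagrange's formula again, in place of the Carleman inequality.

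The ingredients have a history. The weight $e^{a\sqrt{-\Delta}}$ is familiar from \cite{FT}, and the quotient $-H'/H$ from backward uniqueness \cite{BT}. Observation estimates whose constant depends on such a quotient appear in \cite{P}. The integration of \eqref{ode} is a growth lemma of Borel's type \cite{Bo}. Further sources are given where they are used. The contribution here is the use of \eqref{ode} to reach the final state, together with its direct derivation in both cases.

No result of \cite{AEWZ} is assumed. The only estimate from the theory of partial differential equations quoted for Theorem \ref{T1} is the interior derivative bound for harmonic functions. Theorem \ref{T2} also uses two classical regularity estimates, stated in Section \ref{S:4}.

Sections \ref{S:2}, \ref{S:3} and \ref{S:4} contain the proofs of Theorems \ref{T1}, \ref{T3} and \ref{T2}, respectively; Section \ref{S:3} is not needed for the other two. Section \ref{S:5} gives a consequence for null controls.

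\section{Interior observability}\label{S:2}

In this section $\Omega$ is a bounded domain satisfying \eqref{spec}. We start by integrating \eqref{ode}.

\begin{lemma}\label{L1}
Let $H\in C^1((0,T])$ be positive and nonincreasing, and put $\mu=\sqrt{-H'/H}$. Suppose that $H\le e^{N\mu}I$ on a set $E\subset(0,T)$ of positive measure, where $N>0$ and $I$ are constants. Then $H(T)\le e^{N^2/|E|}I$.
\end{lemma}

\begin{proof}
Necessarily $I>0$, and we may assume $H(T)>I$. Then $g=\log(H/I)$ is positive on $(0,T]$ and $g\le N\mu$ on $E$. Hence $(1/g)'=\mu^2/g^2\ge N^{-2}\chi_E$. Integration gives $1/g(T)\ge|E|/N^2$.
\end{proof}

Let $f=\sum c_je_j\ne0$. Given $a\ge1$, define for $t>0$
\begin{equation*}
H(t)=\Big(\sum_j c_j^2e^{2a\sqrt{\lambda_j}-2\lambda_jt}\Big)^{1/2},\qquad
p_j(t)=\frac{c_j^2e^{2a\sqrt{\lambda_j}-2\lambda_jt}}{H(t)^2}.
\end{equation*}
The function $H$ is smooth, positive and decreasing, $\|u(t)\|\le H(t)$, and
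\begin{equation}\label{mu}
\sum_jp_j=1,\qquad \mu^2=-H'/H=\sum_jp_j\lambda_j\ge\lambda_1.
\end{equation}
Because $\mu\ge\sqrt{\lambda_1}$, a constant factor in front of $e^{N\mu}$ can be absorbed by increasing $N$. We also use the harmonic extension, as in \cite{LR,LZ}:
\begin{equation*}
w_t(x,y)=\sum_jc_je^{-\lambda_jt+\sqrt{\lambda_j}\,y}e_j(x).
\end{equation*}
It is harmonic in $\Omega\times\R$, and for every choice of $a\ge1$,
\begin{equation}\label{lift}
w_t(\cdot,0)=u(t),\qquad \|w_t(\cdot,y)\|\le H(t)\quad\text{for }|y|\le1.
\end{equation}

The next lemma is the only place where \eqref{spec} is used.

\begin{lemma}\label{L2}
For each $r\in(0,1]$ there are $a\ge1$ and $N_1\ge1$, depending only on $\Omega$ and $r$, such that
\begin{equation*}
H(t)\le e^{N_1\mu(t)}\sup_{B_r(z)}|u(t+s)|
\end{equation*}
whenever $B_{4r}(z)\subset\Omega$, $t>0$ and $0\le s\le1/\mu(t)$.
\end{lemma}

\begin{proof}
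Let $N=N(\Omega,r)$ be the constant in \eqref{spec} and take $a=N+1$. Write $v=u(t+s)$, $H=H(t)$ and $\mu=\mu(t)$. By \eqref{mu}, $\sum p_j\sqrt{\lambda_j}\le\mu$, so Jensen's inequality gives
\begin{equation*}
\|v\|^2=H^2\sum_jp_je^{-2a\sqrt{\lambda_j}-2s\lambda_j}\ge H^2e^{-2a\mu-2s\mu^2}\ge H^2e^{-2(a+1)\mu}.
\end{equation*}
Also $\|v-\El v\|\le e^{-a\sqrt\lambda}H$ for every $\lambda>0$. Applying \eqref{spec} to $\El v$, we get
\begin{equation*}
e^{-(a+1)\mu}H\le\|v\|\le Ne^{N\sqrt\lambda}\|v\|_{L^2(B_r(z))}+ae^{-\sqrt\lambda}H.
\end{equation*}
For $\sqrt\lambda=(a+1)\mu+\log(2a)$ the last term is half of the left-hand side, and the lemma follows.
\end{proof}

The third lemma is a crude Remez inequality with a remainder. The reduction to a segment is that of \cite{BG}, and interpolation at separated points is a standard device in this subject; compare \cite{V,AE}.

\begin{lemma}\label{L3}
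Let $Q\subset\R^d$ be compact and convex, and let $F\subset Q$ be measurable with $|F|\ge\gamma|Q|>0$. If $h$ is smooth near $Q$, then for every integer $k\ge1$,
\begin{equation*}
\sup_Q|h|\le\Big(\frac{4ed}\gamma\Big)^k\frac1{|F|}\int_F|h|\,dx+\frac1{k!}\sup_{x\in Q,\ \xi\in Q-Q}|(\xi\cdot\nabla)^kh(x)|.
\end{equation*}
\end{lemma}

\begin{proof}
Let $m$ be the mean of $|h|$ over $F$. By Chebyshev's inequality, the compact set $F'=Q\cap\{|h|\le2m\}$ has measure at least $\gamma|Q|/2$. Fix $x\in Q$, and for a unit vector $\omega$ let $\ell(\omega)=\max\{s\ge0:x+s\omega\in Q\}$. In polar coordinates,
\begin{equation*}
|Q|=\frac1d\int\ell(\omega)^d\,d\omega,\qquad
|F'|\le\int\ell(\omega)^d\int_0^1\chi_{F'}(x+s\ell(\omega)\omega)\,ds\,d\omega.
\end{equation*}
So for some $\xi=\ell(\omega)\omega$, the compact set $Z=\{s\in[0,1]:x+s\xi\in F'\}$ has length at least $\eta=\gamma/(2d)$.

For $1\le i\le k$, let $s_i$ be the least $s$ with $|Z\cap[0,s]|=i\eta/k$. Then $s_i\in Z$ and $|s_i-s_j|\ge|i-j|\eta/k$. Apply Lagrange's formula with remainder to $g(s)=h(x+s\xi)$, with these nodes, at $s=0$:
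\begin{equation*}
|h(x)|\le2m\sum_{i=1}^k\frac{(k/\eta)^{k-1}}{(i-1)!\,(k-i)!}+\frac1{k!}\sup_{[0,1]}|g^{(k)}|.
\end{equation*}
The first term equals $2m(2/\eta)^{k-1}k^k/k!$, which is at most $m(2e/\eta)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
After removing a null set, we may assume that $\D$ is a Borel set. By Fubini's theorem $|E|>0$ for small $\delta$, so it suffices to prove the last assertion.

A harmonic function in $B_R(X)\subset\R^{n+1}$ satisfies
\begin{equation*}
|\p^\alpha w(X)|\le(Ck/R)^kR^{-n-1}\|w\|_{L^1(B_R(X))},\qquad|\alpha|=k\ge1,
\end{equation*}
with $C=C(n)$ \cite[\S2.2.3]{E}. Together with \eqref{lift} and $k^k\le e^kk!$, this gives $K=K(n,R)$, independent of $a$, such that
\begin{equation}\label{an}
|(\xi\cdot\nabla)^ku(x,t)|\le(K|\xi|)^kk!\,H(t),\qquad x\in B_{2R}(x_0),\ \xi\in\R^n,\ k\ge1.
\end{equation}
Put $r=\min\{R/2,1/(2eK)\}$, and take $a$ and $N_1$ from Lemma \ref{L2}.

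Cover $B_R(x_0)$ by $L=L(n,R)$ balls of radius $r$ centered in $B_R(x_0)$. If $t\in E$, one of them, say $B_r(z)$, meets $\D_t$ in a set of measure at least $\delta/L$. By Lemma \ref{L3} and \eqref{an}, there is $A=A(n,R,\delta)\ge1$ with
\begin{equation*}
\sup_{B_r(z)}|u(t)|\le A^k\|u(t)\|_{L^1(\D_t)}+e^{-k}H(t),\qquad k\ge1.
\end{equation*}
Since $B_{4r}(z)\subset\Omega$, we may insert this in Lemma \ref{L2} with $s=0$. For $k=\lceil N_1\mu(t)\rceil+1$ the last term contributes at most $H(t)/2$. Hence, with $N_2=N_2(\Omega,R,\delta)$,
\begin{equation*}
H(t)\le e^{N_2\mu(t)}\|u(t)\|_{L^1(\D_t)},\qquad t\in E.
\end{equation*}
By Chebyshev's inequality, $\|u(t)\|_{L^1(\D_t)}\le I:=\frac2{|E|}\int_\D|u|\,dxdt$ on a subset of $E$ of measure at least $|E|/2$. Lemma \ref{L1} now gives
\begin{equation*}
\|u(T)\|\le H(T)\le e^{2N_2^2/|E|}I\le e^{(2N_2^2+2)/|E|}\int_\D|u|\,dxdt.\qedhere
\end{equation*}
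\end{proof}

\begin{remark}
For $\delta=|\D|/(2T)$, Fubini's theorem gives $|E|\ge|\D|/(2|B_R|)$, so $B$ depends on $\D$ only through $|\D|$. For $\D=\omega\times E$ we get $B=N(\Omega,R,|\omega|)/|E|$, whatever the structure of $E$. The case $E=(0,T)$ is the usual cost $e^{N/T}$.
\end{remark}

\section{Spectral inequalities}\label{S:3}

Here $\Omega$ is a bounded domain, and \eqref{spec} is not assumed.

\begin{definition}\label{D1}
$\Omega$ is \emph{locally star-shaped} if every point of $\p\Omega$ lies in some ball $B_r(x)$, with $x\in\Omega$, for which $\Omega\cap B_r(x)$ is star-shaped about $x$.
\end{definition}

The following three-ball inequality and the frequency function in its proof come from \cite[Lemma 3.1]{KN}. We prove it by the classical method of domain variations, which requires no regularity of the boundary.

\begin{lemma}\label{L4}
Let $O\subset B_\varrho\subset\R^d$ be open and star-shaped about $0\in O$. Let $w$ be harmonic in $O$ and zero outside $O$, with $\zeta w\in H^1_0(O)$ for all $\zeta\in C_0^\infty(B_\varrho)$. Then, for $0<r_1<r_2<r_3<\varrho$,
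\begin{equation*}
\|w\|_{L^2(B_{r_2})}\le\|w\|_{L^2(B_{r_1})}^\theta\|w\|_{L^2(B_{r_3})}^{1-\theta},\qquad\theta=\frac{\log(r_3/r_2)}{\log(r_3/r_1)}.
\end{equation*}
\end{lemma}

\begin{proof}
Assume $w\not\equiv0$, and for $0<r<\varrho$ set
\begin{equation*}
P(r)=\int_{B_r}w^2\,dx,\qquad S(r)=\int_{B_r}|\nabla w|^2(r^2-|x|^2)\,dx.
\end{equation*}
By analyticity $P>0$. Testing $\Delta w=0$ with $(r^2-|x|^2)_+w$ gives $S=2\int_{B_r}w\,x\cdot\nabla w\,dx$. Therefore $rP'=\int_{B_r}\operatorname{div}(xw^2)\,dx=dP+S$.

Let $X=(r^2-|x|^2)_+x$. For small $\e>0$, the map $\Phi(x)=x+\e X(x)$ is bi-Lipschitz, is the identity outside $B_r$, and moves points outward along rays. Thus $\Phi^{-1}(O)\subset O$, and composition with $\Phi$ preserves $H_0^1(O)$. It follows that $w\circ\Phi-w\in H^1_0(O)$. By Dirichlet's principle, $\int_{B_r}|\nabla(w\circ\Phi)|^2\ge\int_{B_r}|\nabla w|^2$. Changing variables and expanding to first order in $\e$, we find
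\begin{equation*}
0\le\int_{B_r}\big(2\nabla w\cdot DX\,\nabla w-|\nabla w|^2\operatorname{div}X\big)\,dx=rS'-dS-4\int_{B_r}(x\cdot\nabla w)^2\,dx.
\end{equation*}
By the Cauchy--Schwarz inequality, $rS'\ge dS+S^2/P=rSP'/P$. So $rP'/P=d+S/P$ is nondecreasing, which means that $\log P$ is a convex function of $\log r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
There is a finite family of balls of radius $R/2$ such that each ball $B_R(x_0)$ allowed in \eqref{spec} contains one of them. It therefore suffices to treat one fixed ball in $\Omega$, which we call $B_R$.

Let $v=\sum_{\lambda_j\le\lambda}c_je_j$ with $\|v\|=1$, so that $\lambda\ge\lambda_1$, and put $\e=\|v\|_{L^2(B_R)}\le1$. Define $w=\sum_{\lambda_j\le\lambda}c_j\cosh(\sqrt{\lambda_j}\,y)e_j(x)$ in $U=\Omega\times\R$, and $w=0$ elsewhere. Then
\begin{equation}\label{cosh}
1\le\|w(\cdot,y)\|\le e^{|y|\sqrt\lambda}.
\end{equation}
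Call a function \emph{small} on a set if its $L^2$ norm there is at most $e^{N\sqrt\lambda}\e^\theta$, for some $N,\theta>0$ independent of $v$ and $\lambda$. Call a point of $\R^{n+1}$ \emph{good} if $w$ is small on a fixed neighborhood of it. Lemma \ref{L4} and \eqref{cosh} show:
\begin{quote}
$(*)$ If $z\in U$ is good and $U\cap B_\varrho(z)$ is star-shaped about $z$, then all points of $B_\varrho(z)$ are good.
\end{quote}

We first find one good point. Let $V(\cdot,y)$ be $\frac12\operatorname{sgn}y$ times the Poisson integral of $v\chi_{B_R}$ at height $|y|$, so that $\|V(\cdot,y)\|_{L^2(\R^n)}\le\e$. In $B_R\times\R$, both $V$ and $w\chi_{\{y>0\}}$ have distributional Laplacian $v(x)\delta_0'(y)$. Hence $h=w\chi_{\{y>0\}}-V$ is harmonic there. Let $z=(0,-R/4)$. On $B_{R/4}(z)$ the function $h=-V$ is small, and $\|h\|_{L^2(B_R(z))}\le e^{N\sqrt\lambda}$. By Lemma \ref{L4} with $O$ a ball, $h$ is small on $B_{R/2}(z)$. So the points of this ball with $y>0$ are good.

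The good points of $U$ thus form a nonempty open set. It is closed in $U$, by $(*)$ applied to balls contained in $U$, and so it equals $U$. By Definition \ref{D1}, each point $(p,y)\in\p U$ lies in a ball $B_r((x,y))$ to which $(*)$ applies, and is good as well. By compactness, $w$ is small on $\overline\Omega\times[0,1]$. With \eqref{cosh} this gives $1\le e^{N\sqrt\lambda}\e^\theta$, which implies \eqref{spec}.
\end{proof}

\section{Boundary observability}\label{S:4}

We now assume the hypotheses of Theorem \ref{T2} and keep the notation $H$, $\mu$, $w_t$ of Section \ref{S:2}. The parameter $a\ge1$ is chosen at the very end, and no earlier constant depends on it.

\begin{definition}\label{D2}
$\triangle_{4R}(q_0)$ is \emph{real-analytic} if each of its points is the origin of orthogonal coordinates $(x',x_n)$ in which $\Omega\cap B_\varrho=\{x\in B_\varrho:x_n>\phi(x')\}$, for some $\varrho>0$ and some real-analytic $\phi$ with $\phi(0)=0$.
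\end{definition}

We quote two regularity estimates. The first is also the one quoted in \cite{AEWZ}.

\smallskip
(A) \emph{Analyticity up to the boundary} (\cite{MN}, \cite[Chapter 5]{Mo}). Let $U\subset\R^d$ be open, and let $U\cap B_\varrho$ be the part of $B_\varrho$ above a real-analytic graph through $0$. There are $C,\varrho'>0$ such that every harmonic $w\in H^1(U)$ with zero trace on $\p U\cap B_\varrho$ satisfies $|\p^\beta w|\le C^{|\beta|+1}|\beta|!\,\|w\|_{L^2(U)}$ on $\overline U\cap B_{\varrho'}$, for all $\beta$. Consequently $w$ extends holomorphically to a fixed complex neighborhood of $0$, where it is bounded by a fixed multiple of $\|w\|_{L^2(U)}$.

\smallskip
(B) \emph{The interior gradient estimate} \cite[\S2.3.3]{E}. There is $C_n\ge1$ such that, if $h$ solves the heat equation in $B_\e(x)\times(\tau-\e^2,\tau]$ and $|h|\le M$ there, then $|\nabla h(x,\tau)|\le C_nM/\e$.
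\smallskip

By compactness, there is $q\in\overline{\triangle_R(q_0)}$ such that $\J$ meets $\triangle_\rho(q)\times(0,T)$ in a set of positive measure for every $\rho>0$. We use the coordinates of Definition \ref{D2} at $q=0$ and set
\begin{equation*}
\psi(x',t)=(\nabla\phi(x'),-1)\cdot\nabla u(x',\phi(x'),t),
\end{equation*}
so that $\psi\,dx'=\p_\nu u\,d\sigma$. When $n=1$, $B'_\rho$ is a point of mass one.

\begin{lemma}\label{L5}
There are $K\ge1$ and $\rho_0\in(0,1]$, independent of $f$ and $a$, such that for $t>0$ we have $|u(t)|\le KH(t)$ on $\Omega\cap B_{\rho_0}$ and
\begin{equation*}
|\p_{x'}^\alpha\p_t^j\psi(x',t)|\le K^{|\alpha|+j}(|\alpha|+2j)!\,H(t),\qquad|x'|\le\rho_0,\ |\alpha|+j\ge1.
\end{equation*}
\end{lemma}

\begin{proof}
Apply (A) in $U=\Omega\times(-1,1)$. The series for $w_t$ and for its $t$-derivatives converge in $L^2(U)$, locally uniformly in $t>0$, and hence uniformly on a fixed complex neighborhood of $0$. There $w_t$ is smooth in all variables, $\p_tw_t=-\p_y^2w_t$, and $|w_t|\le CH(t)$ by \eqref{lift}. This gives the bound on $u$. It also shows that
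\begin{equation*}
\Psi_t(x',y)=(\nabla\phi(x'),-1)\cdot\nabla_xw_t(x',\phi(x'),y)
\end{equation*}
is holomorphic and bounded by $C'H(t)$ on a fixed neighborhood of $0\in\mathbb C^n$. Since $\p_t^j\psi(x',t)=(-\p_y^2)^j\Psi_t(x',0)$, Cauchy's estimates finish the proof.
\end{proof}

Decrease $\rho_0$ so that $B_{\rho_0}$ and the graph of $\phi$ over $\overline{B'_{\rho_0}}$ lie in $B_\varrho$. As $\phi$ is Lipschitz there, some $\gamma_0\in(0,1)$ satisfies $|B_r\setminus\Omega|\ge\gamma_0|B_r|$ for all $r\le\rho_0$. Fix
\begin{equation}\label{const}
A=\frac{4en}{\gamma_0},\qquad\rho=\min\Big\{\rho_0,\frac1{2enKA}\Big\},\qquad r=\frac\rho{4e^2C_n},
\end{equation}
and for $t>0$ and an integer $k\ge1$ put $Q_{t,k}=\overline{B'_\rho}\times[t,t+\rho^2/k]$.

The next lemma passes from the flux to the interior. Turning a Cauchy problem into an interior one by extension across the boundary is a classical idea; see \cite[\S1.6]{ARRV} for the elliptic case.

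\begin{lemma}\label{L6}
For $t>0$ and $k\ge1$,
\begin{equation*}
\sup_{\Omega\cap B_r}|u(t+\rho^2/k)|\le3A^k\sup_{Q_{t,k}}|\psi|+Ke^{-k}H(t).
\end{equation*}
\end{lemma}

\begin{proof}
Write $t'=t+\rho^2/k$ and $M=\sup_{Q_{t,k}}|\psi|$, and extend $u$ by zero outside $\Omega$. By Green's formula, $(\p_\tau-\Delta)u=\p_\nu u\,d\sigma d\tau$ as distributions in $B_\rho\times(t,+\infty)$. If $G$ is the heat kernel of $\R^n$, the potential
\begin{equation*}
V(x,\tau)=\int_t^\tau\!\!\int_{B'_\rho}G\big(x-(z',\phi(z')),\tau-s\big)\,\psi(z',s)\,dz'ds
\end{equation*}
solves the same equation there. Since $\int_{B_\rho'}G(x-(z',\phi(z')),s)\,dz'\le(4\pi s)^{-1/2}$, the function $V$ is continuous, and $|V|\le M$ for $t<\tau\le t'$. So $h=u-V$ is a smooth solution of the heat equation in $B_\rho\times(t,+\infty)$. By Lemma \ref{L5}, $|h|\le KH(t)+M$ up to time $t'$.

Apply (B) $k$ times with $\e=\rho/(2k)$. This uses a distance $\rho/2$ and a time $\rho^2/(4k)<t'-t$. Thus, for $x\in B_{\rho/2}$ and $|\xi|\le2r$,
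\begin{equation*}
|(\xi\cdot\nabla)^kh(x,t')|\le\Big(\frac{4rC_nk}\rho\Big)^k(KH(t)+M)\le e^{-k}k!\,(KH(t)+M).
\end{equation*}
On $F=B_r\setminus\Omega$ we have $|h(t')|=|V(t')|\le M$. Lemma \ref{L3} gives
\begin{equation*}
\sup_{B_r}|h(t')|\le A^kM+e^{-k}(KH(t)+M),
\end{equation*}
and it remains to use $|u(t')|\le|h(t')|+M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $I=\int_\J|\p_\nu u|\,d\sigma dt$ is finite. By the choice of $q$, the set
\begin{equation*}
\J'=\{(x',t)\in B'_\rho\times(0,T):(x',\phi(x'),t)\in\J\}
\end{equation*}
has positive measure, and $\int_{\J'}|\psi|\le I$. By Lebesgue's differentiation theorem, $s^{-1}|\J'\cap(B'_\rho\times[t,t+s])|$ has a positive limit as $s\to0^+$ for all $t$ in a set of positive measure. For such $t$ its infimum over $0<s\le1$ is positive. Hence there are $\gamma>0$ and $E\subset(0,T)$ with $|E|>0$, both independent of $f$, such that
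\begin{equation}\label{dens}
|\J'\cap Q_{t,k}|\ge\gamma|Q_{t,k}|,\qquad t\in E,\ k\ge1.
\end{equation}

Let $t\in E$. If $|\alpha|+j=k$, then $(|\alpha|+2j)!\le k!\,(2k)^j$. Since $H$ decreases, Lemma \ref{L5} and \eqref{const} show that on $Q_{t,k}$, for $\xi\in Q_{t,k}-Q_{t,k}$,
\begin{equation*}
\frac{|(\xi\cdot\nabla_{x',t})^k\psi|}{k!}\le K^k\Big(\sum_{i<n}|\xi_i|+2k|\xi_n|\Big)^kH(t)\le(2nK\rho)^kH(t)\le\frac{H(t)}{(eA)^k}.
\end{equation*}
By Lemma \ref{L3} and \eqref{dens},
\begin{equation*}
\sup_{Q_{t,k}}|\psi|\le\Big(\frac{4en}\gamma\Big)^k\frac{kI}{\gamma\rho^2|B'_\rho|}+\frac{H(t)}{(eA)^k}.
\end{equation*}
Lemma \ref{L6} then gives $N$, independent of $f$, $a$, $t$ and $k$, with
\begin{equation}\label{last}
\sup_{\Omega\cap B_r}|u(t+\rho^2/k)|\le e^{Nk}I+(K+3)e^{-k}H(t).
\end{equation}

Now choose a ball $B_{r'}(z)$ with $B_{4r'}(z)\subset\Omega\cap B_r$, and take $a$ and $N_1$ from Lemma \ref{L2} for the radius $r'$. Let $k=\lceil N_1\mu(t)+\log(2K+6)\rceil$. Then $\rho^2/k\le1/\mu(t)$, so Lemma \ref{L2} and \eqref{last} yield
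\begin{equation*}
H(t)\le e^{N_1\mu(t)+Nk}I+\tfrac12H(t).
\end{equation*}
Thus $H\le e^{N_2\mu}I$ on $E$, with $N_2$ independent of $f$. By Lemma \ref{L1}, $\|u(T)\|\le H(T)\le e^{N_2^2/|E|}I$.
\end{proof}

\begin{remark}
Let $\J=\Gamma\times(0,T)$ with $T\le1$. Then \eqref{dens} holds for $E=(0,T/2)$ and $k\ge2/T$, with $\gamma$ independent of $T$. Adding $\lceil2/T\rceil$ to the final choice of $k$ gives $H\le e^{N_2\mu+N_2/T}I$ on $E$. We thus recover the bound $B=N(\Omega,\Gamma)/T$.
\end{remark}

\section{Applications}\label{S:5}

The consequences of Theorems \ref{T1} and \ref{T2} for time optimal and norm optimal controls are developed in \cite[\S5]{AEWZ}. We record only what the explicit constant gives through the usual duality argument.

\begin{corollary}
Let $\Omega$, $\D$, $E$ and $N$ be as in Theorem \ref{T1}, and let $u_0\in L^2(\Omega)$. There is $v\in L^\infty(\D)$ with $\|v\|_{L^\infty(\D)}\le e^{N/|E|}\|u_0\|$ such that the Dirichlet solution of $\p_tu-\Delta u=\chi_\D v$, $u(0)=u_0$, vanishes at time $T$.
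\end{corollary}

\begin{proof}
For $f\in L^2(\Omega)$ let $\varphi(t)=e^{(T-t)\Delta}f$. Theorem \ref{T1}, applied to the reflection of $\D$ in time, gives $\|\varphi(0)\|\le e^{N/|E|}\|\varphi\|_{L^1(\D)}$. So $\varphi|_\D\mapsto-(u_0,\varphi(0))$ is a well-defined functional on a subspace of $L^1(\D)$, of norm at most $e^{N/|E|}\|u_0\|$. By the Hahn--Banach theorem it is represented by some $v\in L^\infty(\D)$ with the same bound. Then $(u(T),f)=(u_0,\varphi(0))+\int_\D v\varphi\,dxdt=0$ for every $f$.
\end{proof}

\end{document}
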